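\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\des}{{\rm des}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\gG}{{\mathcal G}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Colored binomial Eulerian polynomials]
{Colored binomial Eulerian polynomials and edge subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words and phrases}. Eulerian polynomial, colored
permutation, $\gamma$-positivity, flag polytope, edge subdivision.}

\begin{abstract}
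A theorem of Athanasiadis splits the binomial Eulerian polynomial for
$r$-colored permutations into two $\gamma$-positive polynomials, the
first of which is the $h$-polynomial of a flag simplicial polytope. This
paper gives a short and elementary proof of the whole theorem. A
logarithmic derivative yields a recurrence for the first summand which
makes $\gamma$-positivity evident. The same recurrence is then carried
out on polytopes, by taking bipyramids and subdividing edges.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Eulerian polynomial $A_n(t)$ counts the elements of the symmetric
group $\fS_n$ by descents. Two of its best known properties are that it
is $\gamma$-positive and that it is the $h$-polynomial of a flag
simplicial polytope; see \cite{Pet15} for background and
Section~\ref{sec:pre} for definitions. Postnikov, Reiner and
Williams~\cite{PRW08} established both properties for the binomial
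Eulerian polynomials. These are the case $r=1$ of the polynomials
\begin{equation} \label{eq:def}
  \widetilde{A}_{n,r}(t) \ := \ \sum_{m=0}^n \binom{n}{m} \, t^{n-m}
  A_{m,r}(t),
\end{equation}
where $A_{m,r}(t)$ is Steingr\'imsson's Eulerian polynomial
\cite{Stei94} for the group $\ZZ_r \wr \fS_m$. Athanasiadis introduced
$\widetilde{A}_{n,r}(t)$ and proved the following statement.

\begin{theorem} \label{thm:main}
{\rm (Athanasiadis \cite[Theorem~1.2]{Ath20})}
Let $n \ge 1$ and $r \ge 2$ be integers. One can write
\[ \widetilde{A}_{n,r}(t) \ = \ \widetilde{A}^+_{n,r}(t) \, + \,
   \widetilde{A}^-_{n,r}(t) \]
in such a way that:
\begin{itemize}
\item[{\rm (a)}] $\widetilde{A}^+_{n,r}(t)$ and
$\widetilde{A}^-_{n,r}(t)$ are $\gamma$-positive, with centers $n/2$ and
$(n+1)/2$ respectively, and $\widetilde{A}^-_{n,r}(0) = 0$;
\item[{\rm (b)}] some flag simplicial polytope of dimension $n$ has
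$\widetilde{A}^+_{n,r}(t)$ as the $h$-polynomial of its boundary complex.
\end{itemize}
\end{theorem}

In \cite{Ath20}, part (a) is deduced from a $\gamma$-positivity theorem
for colored derangement polynomials \cite{Ath14}. Part (b) rests on the
computation \cite{Ath14} of the local $h$-polynomial of the $r$-fold
edgewise subdivision of the barycentric subdivision of a simplex, on the
regularity and flagness of this triangulation, and on a method
\cite{Ath12} for extending it to a sphere. Part (a) has since been
reproved by Han~\cite{Han21}, using continued fractions. It also follows
from the real-rootedness of the two palindromic summands, which Haglund
and Zhang~\cite{HZ19} obtained by the method of interlacing. We know of
no second proof of part (b).

This paper derives both parts from one recurrence. The only enumerative
input is the exponential generating function of $A_{n,r}(t)$.
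Differentiation shows that the polynomials
$P_n = \widetilde{A}^+_{n,r}(t)$ satisfy $P_0 = 1$ and
\begin{equation} \label{eq:recP}
  P_{n+1} \ = \ (1+t) P_n \, + \, t \sum_{k=1}^n c_{n,k} \, A_k P_{n-k}
  \qquad (n \ge 0),
\end{equation}
where $A_k = A_k(t)$ and
\begin{equation} \label{eq:c}
  c_{n,k} \ = \ \binom{n}{k} \left( r^{k+1} - (r-1)^{k+1} \right).
\end{equation}
Part (a) then follows by induction. Part (b) is a special case of the
next statement, in which colors play no role.

\begin{theorem} \label{thm:poly}
Let $c_{n,k} \ge \binom{n}{k}$ be arbitrary integers, for
$1 \le k \le n$, and define polynomials $P_n$ by $P_0 = 1$ and
Equation~\eqref{eq:recP}. For every $n \ge 1$ there is a flag simplicial
polytope of dimension $n$ whose boundary complex has $h$-polynomial
$P_n$.
\end{theorem}

The proof reads (\ref{eq:recP}) as a construction: the factor $1+t$ is a
bipyramid, and each of the remaining terms is an edge subdivision. The
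effect of edge subdivisions on $h$-polynomials was studied by Gal
\cite[Section~2.4]{Ga05}. The idea of matching them with recurrences of
this kind comes from Buchstaber and Volodin \cite{BV11, BV12}, who built
the flag nestohedra, including permutohedra and stellohedra (the case
$r=1$), by the dual operation. What we add is the recurrence for general
$r$ and an order of subdivisions which lets the induction continue for
arbitrary multiplicities $c_{n,k} \ge \binom{n}{k}$.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:gamma} proves
Theorem~\ref{thm:main}~(a). Section~\ref{sec:edge} follows the links of
some faces through a sequence of edge subdivisions.
Section~\ref{sec:proof} proves Theorem~\ref{thm:poly}, and with it
Theorem~\ref{thm:main}~(b). It also notes, as a by-product, that the
$\gamma$-vector of $\widetilde{A}^+_{n,r}(t)$ is the face vector of a
flag complex.

\section{Preliminaries}
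\label{sec:pre}

This section collects definitions and the one formula which we quote. We
write $[n] = \{1, 2,\dots,n\}$.

\medskip
\noindent
\textbf{Colored permutations.}
An element of $\ZZ_r \wr \fS_n$ is a pair $w = (\sigma, \varepsilon)$
with $\sigma \in \fS_n$ and $\varepsilon \in \{0, 1,\dots,r-1\}^n$. Set
$\sigma(n+1) = n+1$ and $\varepsilon_{n+1} = 0$, and let $\des(w)$ count
the indices $k \in [n]$ for which $(\varepsilon_k, \sigma(k))$ is
lexicographically larger than $(\varepsilon_{k+1}, \sigma(k+1))$. Then
$A_{n,r}(t) := \sum_w t^{\des(w)}$. In particular, $A_{0,r}(t) = 1$ and
$A_{n,1}(t) = A_n(t)$. For every $r \ge 1$ we have
\cite[Theorem~20]{Stei94}
\begin{equation} \label{eq:stei}
  \sum_{n \ge 0} A_{n,r}(t) \, \frac{z^n}{n!} \ = \
  \frac{(1-t) \, e^{(1-t)z}}{1 - t e^{r(1-t)z}} .
\end{equation}

\medskip
\noindent
\textbf{Gamma-positivity.}
Let $\gG_d$ be the set of polynomials
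$\sum_{i=0}^{\lfloor d/2 \rfloor} \gamma_i \, t^i (1+t)^{d-2i}$ with
nonnegative integers $\gamma_i$. Its elements are called
\emph{$\gamma$-positive with center $d/2$}. Each $\gG_d$ is closed under
addition and
\begin{equation} \label{eq:cone}
  1 \in \gG_0, \qquad 1+t \in \gG_1, \qquad t \in \gG_2, \qquad
  \gG_d \cdot \gG_e \subseteq \gG_{d+e}.
\end{equation}
Since $f(t) = t^d f(1/t)$ for $f \in \gG_d$, at most one decomposition
can satisfy Theorem~\ref{thm:main}~(a). Our summands will therefore be
those of \cite{Ath20}.

\medskip
\noindent
\textbf{Simplicial complexes.}
All complexes are finite and pure. If the facets of $\Delta$ have $d$
elements, its \emph{$h$-polynomial} is
\[ h(\Delta) \ := \ \sum_{F \in \Delta} t^{|F|} (1-t)^{d-|F|}. \]
The \emph{link} $\lk_\Delta(F)$ of a face $F$ consists of the faces $G$
which are disjoint from $F$ and satisfy $F \cup G \in \Delta$. Thus
$\lk_\Delta(\varnothing) = \Delta$, while the link of a facet is
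$\{\varnothing\}$ and has $h$-polynomial $1$. A \emph{clique} is a set of
pairwise adjacent vertices, and $\Delta$ is \emph{flag} if all its
cliques are faces. We denote by $\fF_d$ the class of flag complexes which
are boundary complexes of $d$-dimensional simplicial polytopes.

\section{Recurrences and gamma-positivity}
\label{sec:gamma}

This section proves the first part of Theorem~\ref{thm:main}. We work
with formal power series in $z$ over $\QQ(t)$ and set
\[ X(z) \ := \ \sum_{k \ge 1} A_k \, \frac{z^k}{k!}, \qquad
   E(z) \ := \ \frac{1-t}{1 - t e^{(1-t)z}} . \]
For $r=1$, Equation~(\ref{eq:stei}) says that $1 + X = e^{(1-t)z} E$.
The definition of $E$ gives $E = 1 - t + t e^{(1-t)z} E$ and
$E'/E = t e^{(1-t)z} E$. Hence
\begin{equation} \label{eq:E}
  E \ = \ 1 + tX, \qquad E'/E \ = \ t \, (1+X).
\end{equation}
Eliminating $E$ gives $X' = 1 + (1+t)X + tX^2$, which is the classical
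recurrence
\begin{equation} \label{eq:recA}
  A_1 = 1, \qquad A_{n+1} \ = \ (1+t) A_n \, + \, t \sum_{k=1}^{n-1}
  \binom{n}{k} A_k A_{n-k} \qquad (n \ge 1).
\end{equation}

\begin{proposition} \label{prop:rec}
Fix $r \ge 1$ and define $P_n$ by $P_0 = 1$ and
Equations~\eqref{eq:recP} and~\eqref{eq:c}. Then, for every $n \ge 1$,
\begin{equation} \label{eq:decomp}
  \widetilde{A}_{n,r}(t) \ = \ P_n \, + \, t \sum_{k=1}^n \binom{n}{k}
  (r-1)^k A_k P_{n-k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $P(z) := e^z E(rz) / E((r-1)z)$, so that $P(0) = 1$. By
(\ref{eq:E}),
\begin{align*}
  \frac{P'(z)}{P(z)} \ &= \ 1 \, + \, rt \bigl( 1 + X(rz) \bigr) \, - \,
  (r-1) t \bigl( 1 + X((r-1)z) \bigr) \\
  &= \ 1 + t \, + \, t \sum_{k \ge 1} \left( r^{k+1} - (r-1)^{k+1}
  \right) A_k \, \frac{z^k}{k!} .
\end{align*}
Multiplying by $P(z)$ and comparing with (\ref{eq:recP}), we see that
$P(z) = \sum_{n \ge 0} P_n z^n/n!$. By (\ref{eq:def}), (\ref{eq:stei})
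and (\ref{eq:E}),
\[ \sum_{n \ge 0} \widetilde{A}_{n,r}(t) \, \frac{z^n}{n!} \ = \
   e^{tz} \, e^{(1-t)z} E(rz) \ = \ P(z) \bigl( 1 + t X((r-1)z) \bigr).
\]
The coefficients of $z^n/n!$ give (\ref{eq:decomp}).
\end{proof}

The series $P(z)$ is a specialization of a symmetric function series
which appears in \cite[Section~8]{Ath20}. The proof above uses only its
definition.

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (a)}]
In view of (\ref{eq:cone}), induction on $n$ gives $A_n \in \gG_{n-1}$
from (\ref{eq:recA}), and then $P_n \in \gG_n$ from (\ref{eq:recP}).
Consequently, $t A_k P_{n-k} \in \gG_{n+1}$ for $1 \le k \le n$. Thus we
may take $\widetilde{A}^+_{n,r}(t) := P_n$ and let
$\widetilde{A}^-_{n,r}(t)$ be the second summand in (\ref{eq:decomp}),
which is divisible by $t$.
\end{proof}

\section{Edge subdivisions}
\label{sec:edge}

This section recalls two operations on a simplicial complex $\Delta$ and
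combines them into the step which raises the dimension by one.

The \emph{suspension} of $\Delta$ has two new vertices $u, u'$. Its faces
are $F$, $F \cup \{u\}$ and $F \cup \{u'\}$, for $F \in \Delta$. The
\emph{subdivision} of $\Delta$ at an edge $e = \{u, v\}$ has one new
vertex $w$. It is obtained by replacing the face $G \cup e$, for every
$G \in \lk_\Delta(e)$, with the three faces
\begin{equation} \label{eq:three}
  G \cup \{w\}, \qquad G \cup \{u, w\}, \qquad G \cup \{v, w\}.
\end{equation}
The following facts are standard (see \cite[Section~2.4]{Ga05} for
subdivisions); a proof is included for completeness.

\begin{lemma} \label{lem:basic}
\begin{itemize}
\item[{\rm (a)}] Suspension multiplies $h(\Delta)$ by $1+t$, and
subdivision at $e$ adds $t \, h(\lk_\Delta(e))$ to it.
\item[{\rm (b)}] If $\Delta \in \fF_d$, then its suspension belongs to
$\fF_{d+1}$ and its subdivision at any edge belongs to $\fF_d$.
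\end{itemize}
\end{lemma}

\begin{proof}
For (a), suspension multiplies the contribution of each face by
$(1-t) + 2t$. Suppose that $G$ contributes $\mu$ to $h(\lk_\Delta(e))$.
Then $G \cup e$ contributes $t^2 \mu$ to $h(\Delta)$, whereas the faces
(\ref{eq:three}) contribute $(t(1-t) + 2t^2) \mu = t^2 \mu + t \mu$.

For (b), the suspension is clearly flag and is the boundary complex of a
bipyramid. To realize the subdivision, put the origin in the interior of
the polytope and let $w = (1+\epsilon)(u+v)/2$ for small $\epsilon > 0$.
This point is beyond the facets which contain $e$ and beneath all others.
Adding it to the convex hull therefore deletes the faces which contain
$e$ and creates the faces (\ref{eq:three}); see \cite[Section~5.2]{Gr03}.

Finally, let $C$ be a clique of the subdivision, so that
$e \not\subseteq C$. If $w \notin C$, then $C$ is a clique of $\Delta$,
hence a face of $\Delta$ which has not been deleted. If $w \in C$, then
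every vertex of $G = C \sm \{u, v, w\}$ is adjacent in $\Delta$ to $u$
and $v$. Thus $G \cup e$ is a clique, hence a face, of $\Delta$, and $C$
is one of the faces (\ref{eq:three}).
\end{proof}

Given vertices $v_1,\dots,v_n$ and $S \subseteq [n]$, we write
$v_S = \{v_i : i \in S\}$. Given a word $\omega$ in the alphabet $[n]$,
we denote by $\omega_S$ its longest suffix which contains no letter from
$S$. In particular, $\omega_\varnothing = \omega$.

\begin{lemma} \label{lem:word}
Let $\{v_1,\dots,v_n\}$ be a facet of $\Delta \in \fF_n$ and set
$g_S := h(\lk_\Delta(v_S))$. For every word $\omega$ in the alphabet
$[n]$ there is a complex $\Gamma \in \fF_{n+1}$ with a facet
$\{u, w_1,\dots,w_n\}$ such that, for all $S \subseteq [n]$,
\begin{align}
  h(\lk_\Gamma(w_S \cup \{u\})) \ &= \ g_S, \label{eq:withu} \\
  h(\lk_\Gamma(w_S)) \ &= \ (1+t) \, g_S \, + \, t
  \sum_{k \text{ in } \omega_S} g_{S \cup \{k\}}, \label{eq:withoutu}
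\end{align}
where the letters of $\omega_S$ are taken with multiplicity.
\end{lemma}

\begin{proof}
We use induction on the length of $\omega$. For the empty word, let
$\Gamma$ be the suspension of $\Delta$, let $u$ be one of its two new
vertices, and set $w_i = v_i$.

Suppose that $\Gamma$ has been constructed for $\omega$, and append a
letter $k$. Subdivide $\Gamma$ at $e = \{u, w_k\}$ and let the new vertex
$w$ take the place of $w_k$ in the distinguished facet. The new complex
belongs to $\fF_{n+1}$, by Lemma~\ref{lem:basic}. Set
$F = w_{S \sm \{k\}}$. The following can be read off from
(\ref{eq:three}).

\begin{itemize}
\item The link of $u$ changes only in that $w_k$ is renamed $w$. Hence
(\ref{eq:withu}) continues to hold.

\item Suppose that $k \notin S$, so that $\omega_S$ gains the letter $k$.
The link of $w_S = F$ is subdivided at $e$. Its $h$-polynomial thus gains
$t \, h(\lk_\Gamma(F \cup e))$, which equals $t \, g_{S \cup \{k\}}$ by
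(\ref{eq:withu}).

\item Suppose that $k \in S$, so that $\omega_S$ becomes empty. The face
$w_S$ becomes $F \cup \{w\}$, whose link is the suspension of
$\lk_\Gamma(F \cup e)$. By (\ref{eq:withu}), its $h$-polynomial is
$(1+t) \, g_S$.
\end{itemize}
In both cases, (\ref{eq:withoutu}) holds for the longer word.
\end{proof}

\section{Binary expansions and the proof of Theorem~\ref{thm:main}}
\label{sec:proof}

This section chooses the word in Lemma~\ref{lem:word} so that
Equation~(\ref{eq:withoutu}) turns into the recurrence (\ref{eq:recP})
when $S$ is empty, and into the recurrence (\ref{eq:recA}) when it is
not.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For $S = \{s_1 < s_2 < \cdots < s_p\} \subseteq [n]$, set
\[ P_{n,S} \ := \ A_{s_1} A_{s_2 - s_1} \cdots A_{s_p - s_{p-1}}
   P_{n - s_p}, \]
with $P_{n,\varnothing} := P_n$. We show by induction on $n$ that some
$\Delta_n \in \fF_n$ has a facet $\{v_1,\dots,v_n\}$ for which
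\begin{equation} \label{eq:claim}
  h(\lk_{\Delta_n}(v_S)) \ = \ P_{n,S} \qquad \text{for all }
  S \subseteq [n].
\end{equation}
The theorem is the case $S = \varnothing$. For $n=1$, the boundary of a
segment will do, since $P_1 = 1+t$ and $A_1 P_0 = 1$.

Assume (\ref{eq:claim}) for $n$. Let $b(j)$ be the number of ones in the
binary expansion of $j$. Form a word $\omega$ by listing
$c_{n,k} - \binom{n}{k}$ copies of each letter $k \in [n]$, in any order,
followed by
\[ b(2^n - 1), \ b(2^n - 2), \ \dots, \ b(2), \ b(1). \]
Apply Lemma~\ref{lem:word} to $\Delta_n$ and $\omega$, so that
$g_S = P_{n,S}$. Call the resulting complex $\Delta_{n+1}$ and number the
vertices of its distinguished facet $1, 2,\dots,n+1$ in the order
$u, w_1,\dots,w_n$. Writing $S^+ = \{i+1 : i \in S\}$ for
$S \subseteq [n]$, we have three kinds of subsets of $[n+1]$ to check.

\smallskip
\noindent
\emph{The sets $\{1\} \cup S^+$.} By (\ref{eq:withu}), the link has
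$h$-polynomial $P_{n,S}$. This equals $P_{n+1, \{1\} \cup S^+}$, because
$A_1 = 1$.

\smallskip
\noindent
\emph{The empty set.} The letter $k$ occurs $c_{n,k}$ times in $\omega$,
and $g_{\{k\}} = A_k P_{n-k}$. Hence (\ref{eq:withoutu}) and
(\ref{eq:recP}) give $h(\Delta_{n+1}) = P_{n+1}$.

\smallskip
\noindent
\emph{The sets $S^+$ with $S \ne \varnothing$.} Let $s = \min S$. We have
$b(2^s - 1) = s$ and $b(j) < s$ for $j < 2^s - 1$. Therefore, $\omega_S$
is the word $b(2^s - 2),\dots,b(1)$, which consists of $\binom{s}{k}$
copies of $k$ for each $k \in [s-1]$. Write $P_{n,S} = A_s R$, where $R$
is the product of the remaining factors. Then
$P_{n, S \cup \{k\}} = A_k A_{s-k} R$ for $k \in [s-1]$. By
(\ref{eq:withoutu}) and (\ref{eq:recA}), the link has $h$-polynomial
\[ \left( (1+t) A_s \, + \, t \sum_{k=1}^{s-1} \binom{s}{k} A_k A_{s-k}
   \right) R \ = \ A_{s+1} R \ = \ P_{n+1, S^+}. \]
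This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm (b)}]
Since $r^{k+1} - (r-1)^{k+1} \ge 1$, the integers (\ref{eq:c}) satisfy
$c_{n,k} \ge \binom{n}{k}$. Thus Theorem~\ref{thm:poly} applies to
$P_n = \widetilde{A}^+_{n,r}(t)$.
\end{proof}

\begin{example} \rm
Let $r=2$. Since $c_{1,1} = 3$, the complex $\Delta_2$ is a quadrilateral
subdivided three times. It is a heptagon, with $h$-polynomial
$1 + 5t + t^2$. Next, $c_{2,1} = 6$ and $c_{2,2} = 7$, so the word used
for $\Delta_3$ has $13$ letters and ends in $2, 1, 1$. This gives
\[ h(\Delta_3) \ = \ (1+t)(1 + 5t + t^2) + 13t(1+t) \ = \
   1 + 19t + 19t^2 + t^3. \]
The links of the three distinguished vertices of $\Delta_3$ are a
heptagon, a quadrilateral and a hexagon. Their $h$-polynomials are
$A_1 P_2$, $A_2 P_1$ and $A_3 P_0$, as (\ref{eq:claim}) requires.
\end{example}

We do not claim that $\Delta_n$ is isomorphic to the sphere constructed
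in \cite{Ath20}, or that it carries the $\fS_n$-action studied there. On
the other hand, the construction yields the following additional
property.

\begin{corollary} \label{cor:flag}
For all $n \ge 1$ and $r \ge 2$ there is a flag complex $K$, not
necessarily pure, such that
\[ \widetilde{A}^+_{n,r}(t) \ = \ \sum_{F \in K} t^{|F|}
   (1+t)^{n - 2|F|}. \]
\end{corollary}

\begin{proof}
Subdividing an edge and then suspending has the same effect as suspending
and then subdividing that edge. Hence $\Delta_n$ arises from the boundary
of the $n$-dimensional cross-polytope by edge subdivisions. Aisbett and
Volodin~\cite{AV20} showed that the $\gamma$-vector of every such complex
is the face vector of a flag complex.
\end{proof}

\end{document}
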